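# Privacy Wrappers from a Two-Move Deletion Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linder, Raskhodnikova, Smith and Steinke (STOC 2025) showed that an untrusted black-box function $f$ can be evaluated with $(\varepsilon,\delta)$-differential privacy by querying it only on subsets of the dataset that omit $O(\frac1\varepsilon\log\frac1\delta)$ records. If $f$ obeys a claimed Lipschitz bound $c$, their algorithm returns the true value plus Laplace noise of scale $O(c/\varepsilon)$. We give a short proof of this theorem. One min–max formula turns any $f$ into a list of numbers, and the lists of neighboring datasets interleave. Our algorithm tests the width of the list and releases a noisy mean. It needs no stable subsets, no monotonization, and no estimate of the dataset size. With $c=0$, the same formula gives a self-contained proof of their other principal upper bound, in which no Lipschitz bound is claimed.

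## 1 Introduction

The aim of this paper is to give a simple explanation of why an untrusted program can be run on sensitive data both privately and accurately. A curator holds a dataset $x$, a finite subset of a universe $\mathcal U$. An analyst submits a real-valued function $f$, which the curator can evaluate but cannot inspect. A *privacy wrapper* [KL23] is an algorithm for estimating $f(x)$ that is differentially private no matter which $f$ was submitted. It is *$\lambda$-down local* if it evaluates $f$ only on
$$N_\lambda(x)=\{z\subseteq x:\ |x\setminus z|\le\lambda\}.$$
Linder, Raskhodnikova, Smith and Steinke [LRSS25] constructed wrappers with optimal or nearly optimal locality in two settings, using a separate construction for each. We derive both results from one lemma.

### 1.1 Our Contributions

**Claimed sensitivity bound.** Our main contribution is a new proof of the Subset Extension theorem [LRSS25, Theorem 4.1], restated with explicit constants as Theorem 1. Here the analyst claims that $f$ is $c$-Lipschitz. If the claim is true, the output must be distributed exactly as $f(x)$ plus Laplace noise of scale $O(c/\varepsilon)$. The range of $f$ is unrestricted. Table 1 compares the two proofs.

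| | [LRSS25, Section 4] | Section 3 below |
|---|---|---|
| Objects built from $f$ | stable subsets, their maximum size, conditional monotonization, stabilization, a proxy function | one min–max sequence, its widths and its mean |
| Supporting lemmas and claims | eight | three |
| Noisy releases | size cutoff, test, answer | test, answer |
| Averaging window | depends on $x$ and $f$ | fixed |
| Noise scale | $600c/\varepsilon$ | $6c/\varepsilon$ |

*Table 1: Two proofs of Theorem 1. Both give locality $O(\lceil\frac1\varepsilon\log\frac1\delta\rceil)$.*

A change of parameters lowers our noise scale to $(1+\eta)c/\varepsilon$ for any fixed $\eta>0$ (Remark 1).

**Automated sensitivity detection.** We also reprove the Sens-o-Matic theorem [LRSS25, Theorem 3.1], restated as Theorem 2. Here the analyst supplies only a finite range, and the output must lie between the extreme values of $f$ on $N_\lambda(x)$. For approximate privacy, the original proof invokes an algorithm for the generalized interior point problem. We prove what is needed by a three-step recursion that reuses the lemmas behind Theorem 1.

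The only outside results we use are the textbook facts in Section 2.

### 1.2 Techniques

**The deletion game.** Two players share a budget of $2m$ deletions. Min removes up to $m-j$ records from $x$, and then Max removes up to $m+j$ more. The payoff is $f$ of what remains, except that each player pays the other a fee of $c$ per deletion. If $f$ is $c$-Lipschitz, no deletion is worth more than its fee, so the value of the game is $f(x)$.

For arbitrary $f$, suppose Min wants to reuse her strategy on a neighboring dataset. If that dataset has an extra record, she spends one more deletion to remove it. If it lacks a record, she pretends that Max removed it. Moving one unit of budget from Max to Min therefore compensates for either change, up to one fee. After we add $cj$ to the $j$-th value, the values for neighboring datasets interleave.

**Test and average.** The means of two interleaved lists differ by at most the width of either list divided by its length. For a $c$-Lipschitz function, our list is an arithmetic progression with step $c$, centered at $f(x)$. So it suffices to check privately that the list is no wider than this progression, and then to add Laplace noise to its mean.

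### 1.3 Related Work

**Black-box privacy.** The problem originates with Jha and Raskhodnikova [JR13]. Before [LRSS25], the construction of Cummings and Durfee [CD20] achieved optimal noise by querying all subsets of $x$, and that of Kohli and Laskowski [KL23] achieved small locality with larger noise.

Two later papers recover versions of Theorem 2. Steinke and Steinke [SS26] treat datasets of public size, using covering designs and the shifted inverse mechanism of Fang, Dong and Yi [FDY22]. Afzali, Ashtiani and Smith [AAS26] treat vector-valued functions, using a size cutoff, a depth function, and private quasi-concave optimization. We know of no earlier proof of Theorem 1 other than the original.

**The closest construction.** Our game modifies the offsets of the double monotonization in [LRSS25, Appendix D]. Written out, those offsets are a min–max with the same payoff as ours, up to an affine change. There, Max may delete down to a privately released size cutoff, and the resulting wrapper needs a bounded range and has non-Laplace noise. We add two observations: sharing the budget between the players makes the cutoff unnecessary, and the width of the sequence can replace all reasoning about stable subsets. Penalizing a minimum or maximum by distance is the classical device of Lipschitz extension [McS34].

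**Aggregating interleaved sequences.** Interleaving is used for privacy in [CZ13, FDY22, LRSS25], and the original proof of Theorem 1 also bounds an average by telescoping. Testing before adding noise is the propose-test-release method of Dwork and Lei [DL09]. Brown, Linder, Majid and Singhal [BLMS26] release averages and medians of interleaved quantiles of *monotone* functions, a close precedent for our aggregation steps. Our recursion in Section 4.2 follows the idea of Beimel, Nissim and Stemmer [BNS13] of first finding a scale from a logarithmically smaller domain. Bounds of the kind it yields are known [BDRS18, CLNSS23].

## 2 Preliminaries

Let $\mathcal U^*$ be the set of finite subsets of $\mathcal U$. Two datasets are *neighbors* if their symmetric difference has one element. A function is *$c$-Lipschitz on* $D\subseteq\mathcal U^*$ if its values on any two neighbors in $D$ differ by at most $c$. We omit $D$ when $D=\mathcal U^*$.

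**Definition 1 (Privacy [DMNS06], wrappers [KL23]).** Write $A\approx_{\varepsilon,\delta}A'$ if $\Pr[A\in E]\le e^\varepsilon\Pr[A'\in E]+\delta$ for all measurable $E$, and the same holds with $A,A'$ exchanged. An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-DP* if $\mathcal M(x)\approx_{\varepsilon,\delta}\mathcal M(x')$ for all neighbors $x,x'$. An oracle algorithm $\mathcal W$ with outputs in $\mathbb R\cup\{\perp\}$ is an *$(\varepsilon,\delta)$-privacy wrapper* if $\mathcal W^f$ is $(\varepsilon,\delta)$-DP for every $f:\mathcal U^*\to\mathbb R$ and all parameters supplied by the analyst.

**Fact 1 (Composition and postprocessing [DR14]).** Suppose $A\approx_{\varepsilon_1,\delta_1}A'$, and $B_a\approx_{\varepsilon_2,\delta_2}B'_a$ for every value $a$ that $A$ or $A'$ can take, where $B_a,B'_a$ use fresh randomness. Then $(A,B_A)\approx_{\varepsilon_1+\varepsilon_2,\delta_1+\delta_2}(A',B'_{A'})$. Applying the same function to both sides preserves $\approx_{\varepsilon,\delta}$.

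**Fact 2 (Laplace and exponential mechanisms [DMNS06, MT07]).** Let $\mathrm{Lap}(b)$ have density proportional to $e^{-|t|/b}$. If $|a-a'|\le\Delta$, then $a+\mathrm{Lap}(\Delta/\varepsilon)\approx_{\varepsilon,0}a'+\mathrm{Lap}(\Delta/\varepsilon)$. If $\mathcal Y$ is finite and $q(\cdot,t)$ is $1$-Lipschitz for each $t\in\mathcal Y$, then sampling $t\in\mathcal Y$ with probability proportional to $e^{\varepsilon q(x,t)/2}$ is $(\varepsilon,0)$-DP.

Given $\varepsilon_0>0$ and $\delta_0\in(0,1)$, we always put
$$\tau=1+\Big\lceil\tfrac1{\varepsilon_0}\ln\tfrac1{\delta_0}\Big\rceil,$$
and $R$ denotes a fresh sample with density proportional to $e^{-\varepsilon_0|t|}$ on $[-\tau,\tau]$.

**Fact 3 (Truncated Laplace noise).** If $|a-a'|\le\Delta$, then $a+\Delta R\approx_{\varepsilon_0,\delta_0}a'+\Delta R$.

Indeed, for $\Delta>0$ the two densities are within a factor $e^{\varepsilon_0}$ on their common support. Either variable leaves that support only if $R$ lies in a particular end interval of length $1$, which has probability at most $e^{-\varepsilon_0(\tau-1)}\le\delta_0$. The case $\Delta=0$ is trivial.

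## 3 A Privacy Wrapper with Claimed Sensitivity Bound

This section proves the main theorem.

**Theorem 1 (cf. [LRSS25, Theorem 4.1]).** *Fix a universe $\mathcal U$ and parameters $\varepsilon>0$, $\delta\in(0,1)$ and $c>0$. Let $\lambda=6\lceil\frac2\varepsilon\ln\frac1\delta\rceil+8$. There is a $\lambda$-down local $(\varepsilon,\delta)$-privacy wrapper $\mathcal W$ such that*
$$\mathcal W^f(x)\sim f(x)+\mathrm{Lap}(6c/\varepsilon)$$
*whenever $f:\mathcal U^*\to\mathbb R$ is $c$-Lipschitz on $N_\lambda(x)$. In particular, this holds for every $c$-Lipschitz $f$ and every $x\in\mathcal U^*$.*

### 3.1 The Deletion Game and Its Properties

**Definition 2 (Interleaved sequence).** A sequence of functions $y_j:\mathcal U^*\to\mathbb R$, indexed by consecutive integers, is *interleaved* if
$$y_j(x)\le y_{j+1}(x')$$
for all consecutive indices $j,j+1$ and all $x,x'$ that are equal or neighbors. In particular, $y_j(x)$ is nondecreasing in $j$.

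**Definition 3 (Game values).** For $f:\mathcal U^*\to\mathbb R$, a fee $c\ge0$, and integers $-m\le j\le m$, let
$$y_j(x)=cj+\min_{u\in N_{m-j}(x)}\ \max_{z\in N_{m+j}(u)}\Big(f(z)+c|x\setminus u|-c|u\setminus z|\Big).\tag{1}$$

The minimum and maximum range over finite nonempty sets. Every $z$ in (1) belongs to $N_{2m}(x)$, so the game values can be computed $2m$-down locally.

**Lemma 1 (Properties of the game).**

1. *For every $f$, the sequence $y_{-m},\dots,y_m$ is interleaved.*
2. *If $f$ is $c$-Lipschitz on $N_{2m}(x)$, then $y_j(x)=f(x)+cj$ for all $j$.*

*Proof.* Write $P_x(u,z)$ for the expression in parentheses in (1).

For Item 1, let $x,x'$ be equal or neighbors, and let $j<m$. Let $u'$ attain the minimum defining $y_{j+1}(x')$, and put $u=u'\cap x$. For every $z\subseteq u$,
$$|x\setminus u|\le|x'\setminus u'|+|x\setminus x'|,\qquad |u'\setminus z|\le|u\setminus z|+|x'\setminus x|.$$
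Recall that $|x\setminus x'|+|x'\setminus x|\le1$. The first inequality therefore gives $u\in N_{m-j}(x)$, and the second gives $N_{m+j}(u)\subseteq N_{m+j+1}(u')$. Together they give $P_x(u,z)\le P_{x'}(u',z)+c$. Hence
$$y_j(x)\le cj+\max_{z\in N_{m+j}(u)}P_x(u,z)\le c(j+1)+\max_{z\in N_{m+j+1}(u')}P_{x'}(u',z)=y_{j+1}(x').$$

For Item 2, deleting records one at a time shows that $|f(z)-f(x)|\le c|x\setminus z|$ for all $z\in N_{2m}(x)$. Thus the move $u=x$ guarantees a payoff of at most $f(x)$. Against any $u$, the reply $z=u$ guarantees a payoff of at least $f(x)$. ∎

### 3.2 Comparisons and Means of Interleaved Sequences

An interleaved sequence supports two private operations. The first compares a random term with a threshold.

**Lemma 2 (Comparison).** *Let $v_{i-\tau},\dots,v_{i+\tau}$ be interleaved, and fix $t\in\mathbb R$. Releasing whether $v_{i+\lceil R\rceil}(x)\le t$ is $(\varepsilon_0,\delta_0)$-DP.*

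*Proof.* Let $n(x)$ count the terms with $v_j(x)\le t$. For neighbors $x,x'$, the inequality $v_{j+1}(x)\le t$ implies $v_j(x')\le t$, so $n$ is $1$-Lipschitz. Since the terms are sorted, $v_{i+\lceil R\rceil}(x)\le t$ holds exactly when $\tau+1+\lceil R\rceil\le n(x)$, that is, when $n(x)-R\ge\tau+1$. As $R$ is symmetric, Fact 3 applies. ∎

The second operation releases a mean. For an interleaved sequence $y_{-m},\dots,y_m$ and $1\le s\le m$, define the *width* and the *mean*
$$w_s=y_s-y_{-s},\qquad \mu_s=\frac1{2s-1}\sum_{|j|<s}y_j .$$

**Lemma 3 (Widths and means).** *The sequence $w_1,\dots,w_m$ is interleaved, and for all neighbors $x,x'$,*
$$|\mu_s(x)-\mu_s(x')|\le\frac{\min\{w_s(x),w_s(x')\}}{2s-1}.$$

*Proof.* The first claim follows from $y_s(x)\le y_{s+1}(x')$ and $y_{-s}(x)\ge y_{-s-1}(x')$. For the second, sum
$$y_{j-1}(x)-y_j(x)\ \le\ y_j(x')-y_j(x)\ \le\ y_{j+1}(x)-y_j(x)$$
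over $|j|<s$. The outer sums telescope, and each has absolute value at most $w_s(x)$. Exchanging $x$ and $x'$ gives the bound with $w_s(x')$. ∎

### 3.3 The Wrapper and Proof of Theorem 1

> **Algorithm 1 (Test and average)**
>
> **Parameters:** $\varepsilon>0$, $\delta\in(0,1)$, claimed bound $c>0$
>
> **Input:** dataset $x$ and query access to $f$
>
> 1. Set $\varepsilon_0=\varepsilon/2$, $\delta_0=\delta$, $s=\tau+1$ and $m=s+2\tau$.
> 2. Compute the game values $y_{-m}(x),\dots,y_m(x)$ from (1).
> 3. If $w_{s+\tau+\lceil R\rceil}(x)>2cm$, **return** $\perp$.
> 4. Otherwise, **return** $\mu_s(x)+\mathrm{Lap}(6c/\varepsilon)$.

*Proof of Theorem 1.* The index tested in Step 3 always lies between $s$ and $m$.

**Privacy.** Fix any $f$ and neighbors $x,x'$. By Lemmas 1 and 3, the widths are interleaved. If $w_s(x)$ and $w_s(x')$ both exceed $2cm$, then both runs always return $\perp$. Otherwise, Lemma 3 gives
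$$|\mu_s(x)-\mu_s(x')|\le\frac{2cm}{2s-1}=\frac{6\tau+2}{2\tau+1}\,c\le3c.$$
The two noisy means then satisfy $\approx_{\varepsilon/2,0}$ by Fact 2, and the two test outcomes satisfy $\approx_{\varepsilon/2,\delta}$ by Lemma 2. By Fact 1, the outputs satisfy $\approx_{\varepsilon,\delta}$.

**Locality.** All queries lie in $N_{2m}(x)$, and $2m=6\tau+2=\lambda$.

**Accuracy.** If $f$ is $c$-Lipschitz on $N_\lambda(x)$, then $y_j(x)=f(x)+cj$ by Lemma 1. Every width is at most $2cm$, so the algorithm always reaches Step 4, and $\mu_s(x)=f(x)$. ∎

**Remark 1 (The constant can approach 1).** For $\eta\in(0,1]$, take $\varepsilon_0=\eta\varepsilon/4$, $s=\lceil6\tau/\eta\rceil$ and $m=s+2\tau$. Then
$$\frac{2cm}{2s-1}\le\Big(1+\frac\eta2\Big)c\le(1+\eta)\Big(1-\frac\eta4\Big)c.$$
The same proof therefore works with noise $\mathrm{Lap}((1+\eta)c/\varepsilon)$, at locality $O(\frac1\eta+\frac1{\eta^2\varepsilon}\log\frac1\delta)$.

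**Remark 2 (Bounded range).** Suppose query answers are clipped to $[0,\rho]$, where $\rho>0$. The strategies $u=x$ and $z=u$ show that $0\le y_j-cj\le\rho$. For $m=\lceil\rho/c\rceil$ we get $w_m\le3cm$ everywhere, so $\mu_m$ is $3c$-Lipschitz by Lemma 3 and no test is needed. Thus $\mu_m(x)+\mathrm{Lap}(3c/\varepsilon)$ is an $(\varepsilon,0)$-privacy wrapper with locality $2\lceil\rho/c\rceil$. This recovers the small-diameter wrapper of [LRSS25, Appendix C].

## 4 Privacy Wrappers with Automated Sensitivity Detection

We now set the fee to zero and obtain the second theorem.

**Theorem 2 (cf. [LRSS25, Theorem 3.1]).** *Fix a universe $\mathcal U$, a parameter $\varepsilon>0$, and a set $\mathcal Y\subset\mathbb R$ of finite size $k$. In each case below there is a $\lambda$-down local wrapper $\mathcal W$ such that, for all $f:\mathcal U^*\to\mathcal Y$ and $x\in\mathcal U^*$, the event*
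$$\min f(N_\lambda(x))\le\mathcal W^f(x)\le\max f(N_\lambda(x))$$
*has the stated probability.*

1. *For $\beta\in(0,1)$: an $(\varepsilon,0)$-privacy wrapper with $\lambda\le\frac4\varepsilon\ln\frac k\beta$ and probability at least $1-\beta$.*
2. *For $\delta\in(0,1)$: an $(\varepsilon,\delta)$-privacy wrapper with $\lambda\le 2^{O(\log^*k)}\lceil\frac1\varepsilon\ln\frac1\delta\rceil$ and probability $1$.*

The ceiling in Item 2 is implicit in [LRSS25]. It is necessary, since a wrapper with $\lambda=0$ would have to output $f(x)$ itself.

Both wrappers replace any query answer outside $\mathcal Y$ by $\min\mathcal Y$, so we may assume that $f$ takes values in $\mathcal Y$. They then compute (1) with $c=0$:
$$y_j(x)=\min_{u\in N_{m-j}(x)}\ \max_{z\in N_{m+j}(u)}f(z).$$
This sequence is interleaved by Lemma 1, and each term belongs to $f(N_{2m}(x))$. With $\lambda=2m$, it remains to output a point of $[y_{-m}(x),y_m(x)]$ privately.

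### 4.1 Pure Privacy and Proof of Item 1

Take $m=\lfloor\frac2\varepsilon\ln\frac k\beta\rfloor$, and put $I_s(x)=[y_{-s}(x),y_s(x)]$ for $0\le s\le m$. Let $q(x,t)$ count the indices $s$ with $t\in I_s(x)$. The wrapper samples $t\in\mathcal Y$ with probability proportional to $e^{\varepsilon q(x,t)/2}$.

**Privacy.** For neighbors $x,x'$ and $s<m$, we have $I_s(x)\subseteq I_{s+1}(x')$. So $q(\cdot,t)$ is $1$-Lipschitz, and Fact 2 applies.

**Accuracy.** The point $y_0(x)\in\mathcal Y$ has score $m+1$, and every point outside $I_m(x)$ has score $0$. The failure probability is at most $ke^{-\varepsilon(m+1)/2}\le\beta$. ∎

### 4.2 Approximate Privacy and Proof of Item 2

No bound on the width is given in this setting. However, the widths are themselves interleaved, so we can find their order of magnitude recursively. Define
$$k_0=2,\quad k_d=3^{k_{d-1}-1},\qquad m_0=\tau,\quad m_d=2m_{d-1}+6\tau.$$

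**Lemma 4 (Interior point).** *Let $d\ge0$ and $m=m_d$. Let $y_{-m},\dots,y_m$ be interleaved, with values in a public set $\mathcal Y\subset\mathbb R$ of size at most $k_d$. There is a $((2d+1)\varepsilon_0,(2d+1)\delta_0)$-DP algorithm that reads only the numbers $y_j(x)$ and always returns an element of $\mathcal Y\cap[y_{-m}(x),y_m(x)]$.*

*Proof.* Applying a nondecreasing function to every term preserves interleaving. We may therefore replace values by their ranks and assume $\mathcal Y=\{0,\dots,|\mathcal Y|-1\}$.

We use induction on $d$. For $d=0$, return the bit $y_{\lceil R\rceil}(x)$, which is private by Lemma 2 with $t=0$.

For $d\ge1$, put $s=4\tau$ and $b=m-2\tau=s+2m_{d-1}$. Round each of $w_s,\dots,w_b$ down to the set $\{0\}\cup\{3^i:0\le i\le k_{d-1}-2\}$, which has $k_{d-1}$ elements. The widths are nonnegative integers below $k_d$, so each is at most three times its rounded value. By Lemma 3, the rounded widths form an interleaved sequence of $2m_{d-1}+1$ terms. The algorithm has three steps.

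> 1. Apply the induction hypothesis to the rounded widths, and **release** the result $W$. It satisfies $w_s(x)/3\le W\le w_b(x)$.
> 2. **Release** $t=\mu_s(x)+\frac W{2\tau}R$, and set $t_\pm=t\pm W/2$.
> 3. With a fresh $R$, **return** $\lfloor t_-\rfloor$ if $y_{b+\tau+\lceil R\rceil}(x)\le t_+$, and $\lfloor t_+\rfloor$ otherwise.

**Privacy.** Fix neighbors $x,x'$. Step 1 costs $((2d-1)\varepsilon_0,(2d-1)\delta_0)$. For any $W$ that it can output on $x$ or on $x'$, Lemma 3 gives
$$|\mu_s(x)-\mu_s(x')|\le\frac{3W}{8\tau-1}\le\frac W{2\tau}.$$
So Step 2 costs $(\varepsilon_0,\delta_0)$ by Fact 3. Step 3 costs $(\varepsilon_0,\delta_0)$ by Lemma 2. Fact 1 adds these costs.

**Accuracy.** We omit the argument $x$. Since $|R|\le\tau$, we have $t_-\le\mu_s\le t_+$, and the index in Step 3 lies between $b$ and $m$. If the comparison fails, then
$$y_{-m}\le\mu_s\le t_+<y_m.$$
If it holds, then $y_b\le t_+$, and hence
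$$y_{-m}\le y_{-b}=y_b-w_b\le t_+-W=t_-\le\mu_s\le y_m.$$
In both cases the selected point lies in $[y_{-m},y_m]$. So does its floor, because the endpoints are integers. ∎

*Proof of Item 2.* The case $k=1$ is trivial. Otherwise, let $d=\log^*k\ge1$, with logarithms in base $2$. Since $k_1=3$ and $k_{i+1}\ge2^{k_i}$ for $i\ge1$, we have $k_d\ge k$.

Apply Lemma 4 to the game values, with $\varepsilon_0=\varepsilon/(2d+1)$ and $\delta_0=\delta/(2d+1)$. The resulting wrapper is $(\varepsilon,\delta)$-DP and always accurate. Since $m_d=(7\cdot2^d-6)\tau$, its locality is
$$\lambda=2m_d\le14\cdot2^d\Big(2+\frac{2d+1}\varepsilon\ln\frac{2d+1}\delta\Big).$$
For $\delta\le\frac12$, this is at most $2^{O(d)}\lceil\frac1\varepsilon\ln\frac1\delta\rceil$.

For $\delta>\frac12$, use the wrapper for parameters $(\frac14,\frac14)$, whose locality is $2^{O(d)}$. Its outputs on neighbors have total variation distance at most $(1-e^{-1/4})+\frac14\le\frac12$, so it is $(\varepsilon,\delta)$-DP. This completes the proof of Theorem 2. ∎

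## References

- **[AAS26]** M. Afzali, H. Ashtiani, A. Smith. Private evaluation of high-dimensional functions. arXiv:2610.24477, 2026.
- **[BDRS18]** M. Bun, C. Dwork, G. Rothblum, T. Steinke. Composable and versatile privacy via truncated CDP. STOC 2018.
- **[BLMS26]** G. Brown, E. Linder, M. Majid, V. Singhal. Privately estimating monotone statistics in polynomial time. arXiv:2605.27912, 2026.
- **[BNS13]** A. Beimel, K. Nissim, U. Stemmer. Private learning and sanitization: pure vs. approximate differential privacy. APPROX-RANDOM 2013.
- **[CD20]** R. Cummings, D. Durfee. Individual sensitivity preprocessing for data privacy. SODA 2020.
- **[CLNSS23]** E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Õptimal differentially private learning of thresholds and quasi-concave optimization. STOC 2023.
- **[CZ13]** S. Chen, S. Zhou. Recursive mechanism: towards node differential privacy and unrestricted joins. SIGMOD 2013.
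- **[DL09]** C. Dwork, J. Lei. Differential privacy and robust statistics. STOC 2009.
- **[DMNS06]** C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- **[DR14]** C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy.* Foundations and Trends in Theoretical Computer Science, 2014.
- **[FDY22]** J. Fang, W. Dong, K. Yi. Shifted inverse: a general mechanism for monotonic functions under user differential privacy. CCS 2022.
- **[JR13]** M. Jha, S. Raskhodnikova. Testing and reconstruction of Lipschitz functions with applications to data privacy. SIAM Journal on Computing, 2013.
- **[KL23]** N. Kohli, P. Laskowski. Differential privacy for black-box statistical analyses. PoPETs 2023(3), 418–431.
- **[LRSS25]** E. Linder, S. Raskhodnikova, A. Smith, T. Steinke. Privately evaluating untrusted black-box functions. STOC 2025. Full version: arXiv:2503.19268.
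- **[McS34]** E. J. McShane. Extension of range of functions. Bulletin of the AMS, 1934.
- **[MT07]** F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
- **[SS26]** G. F. Steinke, T. Steinke. Privately estimating black-box statistics. COLT 2026. arXiv:2510.00322.
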